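\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimal Graphs over Half Space]{Short Proofs of the Liouville Type Theorems for Minimal Graphs over Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only the divergence theorem and the Poincar\'e inequality in a ball, we prove that a solution of the minimal surface equation in $\R^n_+$ with affine Dirichlet boundary value is affine. No growth condition is needed. We also give a short proof for solutions of linear growth with constant Neumann boundary value.
\end{abstract}

\maketitle

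\section{Introduction}

For many nonlinear elliptic equations in half space, simple boundary data force a simple solution. Well-known examples are the theorems of Gidas and Spruck \cite{GS} for subcritical semilinear equations and of Savin \cite{Sa} for the Monge--Amp\`ere equation. For the minimal surface equation, Jiang, Wang and Zhu \cite[Theorem 1.1]{JWZ} showed that a solution with affine boundary value is affine if, for some $K>0$,
\begin{equation}\label{growth}
|u(x)|\le K(1+|x|)\quad\text{for all }x\in\overline{\R^n_+}.
\end{equation}
Edelen and Wang \cite{EW} later removed this condition. Our main purpose is to give an elementary proof of the theorem in the stronger form.

\begin{theorem}\label{thmD}
Let $n\ge2$, let $l$ be an affine function, and suppose that $u\in C^2(\R^n_+)\cap C(\overline{\R^n_+})$ satisfies
\begin{align}
\dv\bigg(\frac{Du}{\sqrt{1+|Du|^2}}\bigg)&=0\quad\text{in }\R^n_+,\label{mse}\\
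u&=l\quad\text{on }\partial\R^n_+.\label{dir}
\end{align}
Then $u$ is affine.
\end{theorem}

\begin{remark}
The proof uses no gradient estimate, maximum principle or Harnack inequality, and no regularity of $u$ beyond what is assumed.
\end{remark}

We know of three earlier proofs. The one in \cite{JWZ}, under \eqref{growth}, establishes smoothness up to the boundary, builds a barrier by solving a Dirichlet problem, and then applies Bernstein's technique and Krylov's boundary estimate to reduce to the Neumann problem. Edelen and Wang classify the tangent cones by induction on the dimension, using compactness of minimizing currents, Allard's regularity theorem and the strong maximum principle for varifolds. Du, Mooney, Yang and Zhu \cite{DMYZ} combine Hopf type barriers, an ABP type measure estimate and area comparisons in several cases. The last two papers also cover convex domains, and \cite{DMYZ} covers anisotropic functionals; we do not treat these extensions.

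The second theorem of \cite{JWZ} concerns the Neumann condition, and it has a short proof as well.

\begin{theorem}\label{thmN}
Let $n\ge2$ and $\tau\in\R$. Suppose that $u\in C^2(\R^n_+)\cap C^1(\overline{\R^n_+})$ satisfies \eqref{growth}, \eqref{mse} and
\begin{equation}\label{neu}
\partial_{x_n}u=\tau\quad\text{on }\partial\R^n_+.
\end{equation}
Then $u$ is affine.
\end{theorem}

\begin{remark}\label{linear}
For Theorem \ref{thmN} only, we use interior smoothness and two standard consequences of linear theory, as does \cite{JWZ}.
\begin{itemize}
\item[(a)] A solution $u\in C^2(\R^n_+)\cap C^1(\overline{\R^n_+})$ of \eqref{mse} and \eqref{neu} belongs to $C^2(\overline{\R^n_+})$. Indeed, the coefficients of the nondivergence form of \eqref{mse} are continuous up to the boundary, so the linear theory of the Neumann problem gives local $C^{1,\alpha}$ and then $C^{2,\alpha}$ regularity; see \cite[Chapter 4]{Li} and \cite[Section 6.7]{GT}.
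\item[(b)] If the matrix $b(x)$ is measurable, bounded and uniformly positive definite on $\R^n$, then every bounded weak solution $v\in W^{1,2}_{\rm loc}(\R^n)$ of $\dv(b\,Dv)=0$ is constant \cite{Mo}.
\end{itemize}
\end{remark}

Here is the idea for the Dirichlet problem. The boundary of the graph is a subspace of codimension two. Let $\theta$ be the angle around it; we must show that $\theta$ is constant on the graph. Consider the amount $E$ by which the Gaussian area of the graph exceeds that of a half-hyperplane. Two calibrations show that $E\ge0$, with equality only if $\theta$ is constant, and that $E$ is small when $\theta$ is close to a constant in measure. Under blow-down, $E$ is nondecreasing and bounded, so its logarithmic derivative $R\,dE/dR$ tends to zero along a sequence of scales. One integration by parts shows that this derivative controls the gradient of $\theta$. Hence $E$ tends to zero at infinity, and so it vanishes identically.

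The closest earlier argument is that of \cite{EW}, which also compares densities through the monotonicity formula, in the manner of Fleming \cite{Fl}. The Gaussian weight comes from Huisken \cite{Hu}. Vector fields like those in Lemma \ref{ibp} go back to Allard's work on boundary behavior \cite{Al}, where the rotation field times a function of the angle is used to study cones. The simplification here comes from applying such a field to the graph itself and combining the result with the calibrations, so that no tangent cone has to be constructed or classified.

For the Neumann problem we keep the outline of \cite{JWZ}, including the function $u-\tau x_n$ and the off-center cutoff that excludes a boundary maximum, an idea attributed there to Ma and Xu \cite{MX}. We replace the long Bernstein computation by the observation that $|D(u-\tau x_n)|^{-1/2}$ is superharmonic on the graph where the gradient is large. It can then be compared with the exponential cutoff of Korevaar \cite{Ko}.

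Section 2 contains two lemmas for each boundary condition, and Section 3 deduces the theorems. The two proofs are independent of each other.

\section{Basic Estimates}

We use the following notation.
\begin{itemize}
\item[(i)] Points of $\R^n$ are $x=(x',x_n)$, and points of $\R^{n+1}$ are $X=(x,z)$. We put $H=\R^n_+\times\R$. The Euclidean gradient is $D$.
\item[(ii)] $M\subset H$ is the graph of $u$ over the open half space. With $W=\sqrt{1+|Du|^2}$, its upward unit normal is $\nu=(-Du,1)/W$ and its area element is $dA=W\,dx$. The part of a vector $Z$ tangent to $M$ is $Z^T$.
\item[(iii)] The gradient on $M$ is $\nabla$. For functions of $x$, regarded as functions on $M$, we have $\langle\nabla f,\nabla h\rangle=g^{ij}f_ih_j$, where $g^{ij}=\delta_{ij}-u_iu_j/W^2$. Here subscripts on functions denote derivatives and repeated indices are summed. The eigenvalues of $(g^{ij})$ lie in $[W^{-2},1]$, so
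\begin{equation}\label{grad}
|Df|\le W|\nabla f|.
\end{equation}
\item[(iv)] For $R>0$, the graph of $u_R(x)=u(Rx)/R$ is $M_R=M/R$.
\item[(v)] Unless otherwise indicated, constants $C$ depend only on $n$ in the Dirichlet problem, and only on $n,K,\tau$ in the Neumann problem.
\end{itemize}

\subsection{Integral Identities for Dirichlet Problem}\label{secD}
Let $u$ be as in Theorem \ref{thmD}. After subtracting a constant from $u$, we may take $l(x)=\beta\cdot x'$. Then $\Gamma=\{x_n=0,\ z=l(x)\}$ is a linear subspace, and $\overline M=M\cup\Gamma$. Each $u_R$ solves the same problem, so everything proved for $M$ also holds for $M_R$.

Introduce polar coordinates around $\Gamma$ by
\[
r\cos\theta=x_n,\qquad r\sin\theta=\frac{z-l(x)}{\sqrt{1+|\beta|^2}}.
\]
The right-hand sides are orthonormal coordinates on $\Gamma^\perp$. On $H$ we have $r>0$ and $|\theta|<\pi/2$, and $\theta$ is increasing in $z$. The unit vector field $e=rD\theta$ satisfies
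\[
\dv e=0,\qquad e\cdot X=e\cdot Dr=0,\qquad D^2r=r^{-1}e\otimes e,
\]
and $re$ is the Killing field of rotations around $\Gamma$. For $|a|<\pi/2$, the half-hyperplane $P_a=\{\theta=a\}$ has upward unit normal $e$, and it is the graph of a linear function equal to $l$ on $\partial\R^n_+$. Set
\[
\gamma(X)=\exp(-|X|^2/2),\qquad E(M)=\int_M\gamma\,dA-\int_{P_a}\gamma\,dA.
\]
The last integral does not depend on $a$.

\begin{lemma}\label{calib}
Let $|a|<\pi/2$, and let $\Omega\subset H$ be the region between $M$ and $P_a$. Then
\[
E(M)=\int_M(1-e\cdot\nu)\,\gamma\,dA\le\int_\Omega|D\gamma|\,dX.
\]
\end{lemma}

\begin{proof}
Let $P_a$ be the graph of $p$, and let $V$ be a divergence-free $C^1$ unit vector field on $H$. The field $\Psi(x)=\int_{p(x)}^{u(x)}\gamma\,(V^1,\dots,V^n)\,dz$ on $\R^n_+$ satisfies
\[
\dv\Psi=\int_p^uV\cdot D\gamma\,dz-\gamma V\big|_{z=u}\cdot(-Du,1)+\gamma V\big|_{z=p}\cdot(-Dp,1).
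\]
Also $|\Psi|\le C\exp(-|x|^2/2)\min\{1,|u-p|\}$, and $u-p$ is continuous and vanishes on $\partial\R^n_+$. So the flux of $\Psi$ out of $\{x_n>\eps,\ |x|<1/\eps\}$ tends to zero with $\eps$. Provided its left-hand side converges, we obtain
\begin{equation}\label{flux}
\int_M\gamma\,V\cdot\nu\,dA=\int_{P_a}\gamma\,V\cdot e\,dA+\int_{\R^n_+}\int_p^uV\cdot D\gamma\,dz\,dx.
\end{equation}
First take $V(x,z)=\nu(x)$, which is divergence-free by \eqref{mse}. The integrand on the left is positive, so monotone convergence applies and gives $E(M)\le\int_\Omega|D\gamma|\,dX<\infty$. Next take $V=e$. Since $e\cdot D\gamma=0$, \eqref{flux} becomes $\int_M\gamma\,e\cdot\nu\,dA=\int_{P_a}\gamma\,dA$, which is the asserted equality.
\end{proof}

In particular $0\le E(M)\le C$. Applied to $M_2$, this bounds $\int_M\exp(-|X|^2/8)\,dA$, and therefore
\begin{equation}\label{moment}
\int_M(1+|X|^2)\,\gamma\,dA\le C.
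\end{equation}

\begin{lemma}\label{ibp}
We have
\begin{align}
\int_M(|X|^2-n)\,\gamma\,dA&=\int_M(X\cdot\nu)^2\,\gamma\,dA,\label{idX}\\
\int_M|e^T|^2\,\gamma\,dA&=-\int_Mr\theta\,(e\cdot\nu)(X\cdot\nu)\,\gamma\,dA.\label{idtheta}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi=\chi(r)$ be smooth and nondecreasing, with $\chi=0$ for $r\le\eps$, $\chi=1$ for $r\ge2\eps$, and $r\chi'\le C$. Let $Z$ be one of the fields $Dr$, $X$, $r\theta e$. Since $M$ is minimal and $\chi$ vanishes near $\Gamma$, the integral of $\dv_M(\chi\gamma Z)$ over $M$ is zero; by \eqref{moment} there is no contribution from infinity. That is,
\begin{equation}\label{var}
\int_M\chi\,(\dv_MZ-X^T\cdot Z)\,\gamma\,dA=-\int_M\chi'\,(Z^T\cdot Dr)\,\gamma\,dA.
\end{equation}

For $Z=Dr$ we have $\dv_MZ=|e^T|^2/r$, and the right-hand side is nonpositive. Letting $\eps\to0$ gives $\int_Mr^{-1}|e^T|^2\gamma\,dA\le\int_M|X|\gamma\,dA<\infty$. The same bound for $M_2$ shows that
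\begin{equation}\label{tilt}
\int_Mr^{-1}|e^T|^2\,|X|\,\gamma\,dA<\infty.
\end{equation}

For $Z=X$ we have $\dv_MZ=n$. The component of $\nu$ orthogonal to $e$ has length $|e^T|$, and both $X$ and $Dr$ are orthogonal to $e$. Hence
\[
|X^T\cdot Dr|=|r-(X\cdot\nu)(Dr\cdot\nu)|\le r+|X||e^T|^2.
\]
By \eqref{moment} and \eqref{tilt}, the right-hand side of \eqref{var} tends to zero as $\eps\to0$. Thus $\int_M(n-|X^T|^2)\gamma\,dA=0$, which is \eqref{idX}.

For $Z=r\theta e$, since $re$ is a Killing field and $X\cdot e=0$, we have
\[
\dv_MZ=re\cdot\nabla\theta=|e^T|^2,\qquad X^T\cdot Z=-r\theta\,(e\cdot\nu)(X\cdot\nu).
\]
Now $|\chi'Z|\le C$, so the right-hand side of \eqref{var} again tends to zero. This gives \eqref{idtheta}.
\end{proof}

\subsection{Gradient Estimate for Neumann Problem}
Let $u$ be as in Theorem \ref{thmN}, so that $u\in C^2(\overline{\R^n_+})$ by Remark \ref{linear}(a). Put
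\[
w=u-\tau x_n,\qquad G=|Dw|,\qquad \Delta=g^{ij}\partial_i\partial_j.
\]
Equation \eqref{mse} reads $\Delta w=0$, and $\Delta$ is the Laplacian of $M$.

\begin{lemma}\label{super}
There is $G_0=G_0(\tau)>0$ such that $\Delta G^{-1/2}\le0$ at every point of $\R^n_+$ where $G\ge G_0$.
\end{lemma}

\begin{proof}
Since $(\partial_kg^{ij})u_{ij}=-2g^{ij}(\log W)_iu_{jk}$, differentiating the equation gives $\Delta w_k=2\langle\nabla\log W,\nabla w_k\rangle$. Let $h=\log G$ and $S=G^{-1}(\sum_k|\nabla w_k|^2)^{1/2}$. Then $\nabla h=G^{-2}w_k\nabla w_k$, so $|\nabla h|\le S$ and
\[
\Delta h=S^2+2\langle\nabla\log W-\nabla h,\nabla h\rangle.
\]
As $\nabla\log W=W^{-2}u_k\nabla w_k$, the Cauchy--Schwarz inequality gives
\[
|\nabla\log W-\nabla h|\le\Big|\frac{G\,Du}{W^2}-\frac{Dw}{G}\Big|\,S.
\]
Because $|Du-Dw|=|\tau|$, the factor in front of $S$ tends to zero as $G\to\infty$. Once it is at most $1/4$, we have $\Delta h\ge S^2/2\ge|\nabla h|^2/2$, and hence
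\[
\Delta G^{-1/2}=-\tfrac12G^{-1/2}\big(\Delta h-\tfrac12|\nabla h|^2\big)\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{gradN}
We have $|Du|\le C$ in $\R^n_+$.
\end{lemma}

\begin{proof}
For $R\ge1$, the function $u_R$ satisfies the same hypotheses with the same constants. So it is enough to bound $G$ in $B_1^+=\{|x|<1,\ x_n>0\}$. Let $y=(0,\dots,0,1)$ and
\[
\psi=w+2(K+|\tau|)+5-|x-y|^2,\qquad T=\{x\in\overline{\R^n_+};\ \psi(x)\ge0\}.
\]
By \eqref{growth}, $\psi\ge1$ in $B_1^+$, the set $T$ is compact, and $|x|+\psi\le C$ on $T$. We have $\Delta\psi\ge-2n$. By \eqref{grad}, $|\nabla\psi|\ge(G-C)/W$ on $T$. Choose $G_1\ge G_0$, depending only on $n,K,\tau$, so that $|\nabla\psi|^2\ge1/2$ at the points of $T$ where $G\ge G_1$. At such points of $\R^n_+$,
\[
\Delta\exp(5n\psi)=5n\exp(5n\psi)\big(\Delta\psi+5n|\nabla\psi|^2\big)>0.
\]
Choose $c=c(n,K,\tau)>0$ so that $\eta=c(\exp(5n\psi)-1)\le G_1^{-1/2}$ on $T$. We claim that $f=\eta-G^{-1/2}\le0$ on $T$, where $f=-\infty$ if $G=0$.

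Otherwise $f$ has a positive maximum at some $x_0\in T$. There $\psi>0$ and $G>G_1$, so $x_0$ is a local maximum point of $f$ in $\overline{\R^n_+}$. It is not in $\R^n_+$, because Lemma \ref{super} would give $\Delta f(x_0)>0$. On $\partial\R^n_+$ we have $w_n=0$ and $w_{kn}=0$ for $k<n$, so that $\partial_n(G^2)=2w_kw_{kn}=0$ and $\psi_n=2$. Thus $x_0\in\partial\R^n_+$ would give $f_n(x_0)>0$, which is also impossible. The claim follows, and it gives $G^{-1/2}\ge c(\exp(5n)-1)$ in $B_1^+$.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thmD}]
We keep the notation of Section \ref{secD} and write $E(R)=E(M_R)$.

{\sl Step 1. Choice of scales.} Differentiating $R^{-n}\int_M\gamma(X/R)\,dA$ and applying \eqref{idX} to $M_R$, we get
\[
RE'(R)=\int_{M_R}(|X|^2-n)\,\gamma\,dA=\int_{M_R}(X\cdot\nu)^2\,\gamma\,dA\ge0.
\]
Since $E$ is bounded, there are $R_k\to\infty$ with $R_kE'(R_k)\to0$. We have $|r\theta|\le\pi|X|/2$, so \eqref{idtheta}, \eqref{moment} and the Cauchy--Schwarz inequality give
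\begin{equation}\label{small}
\int_{M_{R_k}}|e^T|^2\,\gamma\,dA\le C\big(R_kE'(R_k)\big)^{1/2}\to0.
\end{equation}

{\sl Step 2. The angle tends to a constant.} Put $\theta_k(x)=\theta(x,u_{R_k}(x))$. Fix a ball $Q$ with $\overline Q\subset\R^n_+$ and a number $0<b<\pi/2$, and let $\theta_k^b=\max\{-b,\min\{\theta_k,b\}\}$. The set $\{X;\ x\in\overline Q,\ |\theta(X)|\le b\}$ is compact in $H$, so $1/r\le C_{Q,b}\,\gamma$ on it. Since $\nabla\theta=e^T/r$ and $dA=W\,dx$, \eqref{grad} yields
\[
\int_Q|D\theta_k^b|\,dx\le C_{Q,b}\int_{M_{R_k}}|e^T|\,\gamma\,dA.
\]
This tends to zero by \eqref{small} and \eqref{moment}. Let $a_k$ be the mean of $\theta_k$ over $Q$. As $|\theta_k-\theta_k^b|\le\pi/2-b$, the Poincar\'e inequality gives
\[
\int_Q|\theta_k-a_k|\,dx\le C_Q\int_Q|D\theta_k^b|\,dx+(\pi-2b)|Q|.
\]
Letting $k\to\infty$ and then $b\to\pi/2$, we see that the left-hand side tends to zero. The half space is an increasing union of such balls $Q$. Hence, along a subsequence, $\theta_k$ converges almost everywhere in $\R^n_+$ to a constant $a_*\in[-\pi/2,\pi/2]$.

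{\sl Step 3. The excess vanishes.} Fix $|a|<\pi/2$. The region between $M_{R_k}$ and $P_a$ consists of the points $X=(x,z)\in H$ for which $\theta(X)$ lies between $a$ and $\theta_k(x)$. By monotonicity, Lemma \ref{calib} and dominated convergence,
\[
0\le E(1)\le\lim_{k\to\infty}E(R_k)\le\int_{\{\theta\text{ between }a\text{ and }a_*\}}|D\gamma|\,dX=C|a-a_*|.
\]
Letting $a\to a_*$ gives $E(1)=0$. By the equality in Lemma \ref{calib}, $\nu=e$ on $M$. Thus $\nabla\theta=0$, so $\theta$ is constant on the connected surface $M$, and $u$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
By Lemma \ref{gradN}, the matrix $b=(g^{ij}/W)$ is bounded and uniformly positive definite. Differentiating \eqref{mse} gives $\dv(b\,Du_k)=0$ for $k=1,\dots,n$. So $v=u_n-\tau\in C^1(\overline{\R^n_+})$ is a bounded solution of this equation which vanishes on $\partial\R^n_+$. Let $\sigma$ be the reflection in $\{x_n=0\}$, and for $x_n<0$ put $v(x)=-v(\sigma x)$ and $b(x)=\sigma b(\sigma x)\sigma$. Both $v$ and the normal component of $b\,Dv$ are continuous across $\{x_n=0\}$, so $v$ is a weak solution in $\R^n$. By Remark \ref{linear}(b), $v\equiv0$.

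Therefore $u(x)=u(x',0)+\tau x_n$. This formula extends $u$ to a solution of the minimal surface equation in all of $\R^n$, with bounded gradient. By Remark \ref{linear}(b) again, every $u_k$ is constant.
\end{proof}

\end{document}
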